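\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Counting automorphisms of affine surfaces and the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth complex affine surface $S$ of logarithmic general type has at most $72\,e(S)$ automorphisms, where $e(S)$ is the topological Euler characteristic. No fibration or condition on the fundamental group is required. Equality holds exactly for the quotients of a product of two half-planes by torsion-free normal subgroups of finite index in $PSL_2(\bZ)\wr\bZ/2$. Complements of certain line arrangements are among the extremal surfaces.
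\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the automorphisms of smooth complex affine surfaces of general type. They form a finite group by a theorem of S.~Iitaka (\cite{Ii}), and we determine how large this group can be in comparison with the Euler characteristic.

For a hyperbolic curve $C$ the answer comes from the Hurwitz formula:
\begin{equation}\label{hurwitz}
\#\Aut(C)\le
\begin{cases}
42\,|e(C)| & \text{if $C$ is projective,}\\
6\,|e(C)| & \text{if $C$ is affine.}
\end{cases}
\end{equation}
For a minimal projective surface of general type, G.~Xiao (\cite{Xi}) proved the sharp bound $42^2K^2$.

Affine surfaces were considered by T.~Bandman and A.~Libgober (\cite{BL}, Theorem~4). They assume that $S$ is of general type and maps onto a hyperbolic curve, and they prove
\begin{equation}\label{bl}
\#\Aut(S)\le\min_{n_i(S)\ne0}\{252\,n_i(S)\,e(S)\}.
\end{equation}
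Here $n_i(S)$ counts the components of dimension $i>0$ of the characteristic variety of $\pi_1(S)$ which pass through the identity.

A bound with no such factor follows from the theory of volumes of log surfaces. J.~Koll\'ar (\cite{Ko}) showed that a log canonical surface pair with ample log canonical class, standard coefficients and nonzero reduced boundary has volume at least $1/42^2$. Apply this to the quotient by $\Aut(S)$ of the log canonical model of $S$. Together with the logarithmic Bogomolov--Miyaoka--Yau inequality (\cite{Me}, \cite{La}), it gives
\begin{equation}\label{kollar}
\#\Aut(S)\le 3\cdot42^2\,e(S)=5292\,e(S).
\end{equation}
We know of no better bound valid for all $S$. Koll\'ar's constant is optimal. The larger minimal volumes $1/462$ (\cite{LSh}) and $1/42$ (\cite{LS}) concern pairs with reduced boundary, so they do not apply to quotients with branch curves.

We estimate the Euler number of the quotient directly. This leads to the exact two-dimensional analogue of the second line of \eqref{hurwitz}.

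\begin{thmtwo}
Every smooth affine surface $S$ of general type satisfies
$$\#\Aut(S)\le72\,e(S).$$
\end{thmtwo}

Let $\bH$ be the upper half-plane and $M=PSL_2(\bZ)$. The group $\Lambda=(M\times M)\rtimes\bZ/2$ acts on $\bH^2=\bH\times\bH$, with $\bZ/2$ exchanging the factors.

\begin{thmthree}
Equality holds in Theorem 2 if and only if $S\cong\bH^2/N$ for a torsion-free normal subgroup $N$ of finite index in $\Lambda$.
\end{thmthree}

In particular the bound is attained by surfaces with arbitrarily large $e(S)$, such as the squares of the principal modular curves. These map onto hyperbolic curves, so $72$ is the best constant also for the class considered in \cite{BL}.

Section 2 collects facts on orbifolds. In Section 3 we treat open surfaces, not necessarily affine, with ample log canonical class. For them the best constant is $252$ (Theorem 1). Theorems 2 and 3 are proved in Section 4, and the Appendix deals with line arrangements.

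The idea of the proof is to give the boundary of $S/\Aut(S)$ the orbifold multiplicity $6$. We run the minimal model program for this compact orbifold. For the multiplicity $6$ the program does not increase the Euler characteristic of the open part, and it ends with an orbifold of nonnegative Euler number. This gives the constant $72$ when the boundary has a node. When it has none, a larger group would make the cotangent bundle unstable, and we exclude this using the ampleness of the boundary. In the extremal case the compact orbifold is flat and can be identified.

Several ingredients come from earlier work. Varying the weight of a curve in the Bogomolov--Miyaoka--Yau inequality is the method of \cite{La} and \cite{Mi}. K.~Palka (\cite{Pa}) studied affine surfaces through minimal models with a fractional boundary. The threshold $5/6$ and the adjunction bound $1/6$ are familiar tools in volume estimates; see in particular J.~Liu and W.~Shao (\cite{LS}). Lemma 5 is an orbifold variant of an inequality of S.~Keel and J.~McKernan (\cite{KMc}).

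All varieties are defined over $\bC$. A smooth variety is of \emph{general (hyperbolic) type} if $K_V+D$ is big for a smooth projective completion $V$ with normal crossing boundary $D$. For log canonical (lc) and Kawamata log terminal (klt) pairs, and for the minimal model program and abundance on surfaces, we refer to \cite{KM}, \cite{Fu}.

\section{Preliminaries: orbifolds attached to a group action}

An \emph{orbifold} $\cY=(Y,\Theta)$ consists of a normal projective surface $Y$ and a divisor $\Theta=\sum(1-1/m_j)C_j$ with the following property. Near each point $y$, the surface $Y$ is the quotient of a smooth germ (a \emph{chart}) by a finite group $\Gamma_y$, the quotient map has ramification index $m_j$ over $C_j$, and it has no other branch curves. A pair with such coefficients is an orbifold if and only if it is klt (\cite{CGG}, Section 2.2). The surface $Y$ is then $\bQ$-factorial.

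Sheaves on $\cY$ are compatible equivariant sheaves on the charts. An invertible sheaf $\cA$ has a $\bQ$-divisor class $A$ on $Y$. The Chern classes of the cotangent bundle $\Omega_{\cY}$ are
$$K=K_Y+\Theta,\qquad e(\cY)=\sum_{m\ge1}\frac1m\,e\bigl(\{y:\#\Gamma_y=m\}\bigr).$$
We use three known results.

\begin{itemize}
\item[(A)] If $K$ is nef, then $K^2\le3e(\cY)$ (\cite{Me}; also \cite{La}, Theorem 0.1, together with abundance).
\item[(B)] If $K^2>4e(\cY)$ and $H$ is ample, then $\Omega_{\cY}$ is not $H$-semistable. This is Bogomolov's inequality; see \cite{JK} for orbifolds. Thus there is a saturated invertible subsheaf $\cA\subset\Omega_{\cY}$ with $(2A-K)\cdot H>0$. Since the quotient is torsion-free, $e(\cY)\ge A\cdot(K-A)$.
\item[(C)] If $K\equiv0$ and $e(\cY)=0$, then $\cY$ is the quotient of a complex torus by a finite group (\cite{CGG}, the characterization of torus quotients in Section 1).
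\end{itemize}

\begin{definition}
Let $G$ be a finite group. A \emph{stable $G$-pair} $(X,\Delta)$ is a normal projective surface $X$ with a faithful action of $G$ and a nonzero reduced invariant divisor $\Delta$, such that $(X,\Delta)$ is lc, $K_X+\Delta$ is ample, and $U=X-\Delta$ is smooth.
\end{definition}

For such a pair let $\pi:X\to Y=X/G$ be the quotient map and $B=\pi(\Delta)$, with its reduced structure. Let $R=\sum(1-1/m_j)R_j$, where $R_j$ are the branch curves not contained in $B$ and $m_j$ are their ramification indices. Then
$$K_X+\Delta=\pi^*P,\qquad P=K_Y+R+B,$$
and $P$ is ample.

We describe the local structure at $y=\pi(x)$. By the classification of lc pairs (\cite{KM}, Section 4.1), $X$ has only quotient singularities along $\Delta$. So the germ $(X,x)$ has a smooth finite cover which is the universal cover outside $x$. The stabilizer of $x$ lifts to it, and hence $(Y,y)$ is a quotient of this smooth germ by a finite group. The preimage of $\Delta$ is an lc curve. In suitable coordinates $u,v$ the group is therefore linear, and the preimage of $\Delta$ is empty, or $\{u=0\}$ with diagonal group, or $\{uv=0\}$. The elements which fix a branch pointwise generate a normal subgroup, and dividing by it replaces $u,v$ by their powers.

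In this way we obtain a chart for $(Y,R)$. From now on $\Gamma_y$ denotes its group. The preimage of $B$ in this chart is reduced and is empty, $\{u=0\}$ or $\{uv=0\}$. In the second case $\Gamma_y$ is cyclic and acts faithfully on the branch. In the third case we call $y$ a \emph{node}, even if $\Gamma_y$ exchanges the two branches.

Extracting $n$-th roots of the equations of the branches, we obtain charts for the orbifolds
$$\cY_n=\Bigl(Y,\ R+\bigl(1-\tfrac1n\bigr)B\Bigr),\qquad K_n=K_{\cY_n}=P-\tfrac1nB\qquad(n\ge1).$$
In the three cases their local groups have orders $\#\Gamma_y$, $n\,\#\Gamma_y$ and $n^2\,\#\Gamma_y$. We write $\cB$ for the reduced preimage of $B$ in $\cY_n$.

Let $B_i$ be the components of $B$. Let $g_i$ be the genus of the normalization of $B_i$, and $k_i$ the number of its points lying over nodes. Adjunction in the charts gives
\begin{equation}\label{adj}
0<d_i:=P\cdot B_i=2g_i-2+k_i+\sum_{y\in B_i,\ y\text{ not a node}}\Bigl(1-\frac1{\#\Gamma_y}\Bigr).
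\end{equation}
Put
$$\eps=\frac{e(U)}{\#G},\qquad d=\sum d_i,\qquad k=\sum k_i,\qquad q=\sum_{\text{nodes}}\frac1{\#\Gamma_y}.$$
The contributions of $Y-B$, of $B$ without the nodes, and of the nodes give
\begin{equation}\label{euler}
e(\cY_n)=\eps-\frac dn+\frac q{n^2}.
\end{equation}
If $\Gamma_y$ preserves both branches, the node $y$ contributes $2$ to $k$ and at most $1$ to $q$. Otherwise it contributes $1$ to $k$ and at most $1/2$ to $q$. Hence
\begin{equation}\label{qk}
q\le k/2.
\end{equation}

Two lemmas will be used repeatedly.

\begin{lemma}
Let $g,l\ge0$ and $m_1,\dots,m_r\ge2$ be integers, and suppose that $a=2g-2+l+\sum(1-1/m_j)>0$.
\begin{itemize}
\item[a)] $a\ge1/42$ and $a\ge l/6$.
\item[b)] If $l=1$ and $a=1/6$, then $g=0$ and $(m_j)=(2,3)$.
\item[c)] If $a\le1/12$, then all $m_j\le12$. Moreover, either $a\ge1/24$, or $a=1/42$ and $(m_j)=(2,3,7)$.
\end{itemize}
\end{lemma}

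\begin{proof}
If $g\ge1$, then $a\ge\max(l,1/2)$. Let $g=0$. For $l\ge3$ we have $a\ge l-2$, and for $l=2$ we have $a\ge1/2$. For $l=1$ the least positive value is $1/6$, attained only at $(2,3)$. For $l=0$ and $r\ge4$ we have $a\ge1/6$. The triples with $0<a\le1/12$ are $(2,3,m)$ with $7\le m\le12$, $(2,4,5)$, $(2,4,6)$ and $(3,3,4)$.
\end{proof}

\begin{lemma}
Let $\cA\subset\Omega_{\cY_n}(\log\cB)$ be an invertible subsheaf. Then
\begin{itemize}
\item[a)] $A$ is not big;
\item[b)] if $\cA$ is saturated, then $P-A$ is pseudo-effective.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume in a) too that $\cA$ is saturated. Let $\alpha$ be a rational $1$-form on $Y$ which spans $\cA$ generically. Then $A$ is the class of the divisor of $\alpha$ as a rational section of $\Omega_{\cY_n}(\log\cB)$. Over $Y-B$ the surface $X$ itself provides charts. Over a general point of $B$, both $X$ and the chart map to $Y$ by maps of the form $(u,v)\mapsto(u^r,v)$, and such maps preserve the logarithmic cotangent bundle. Hence the saturated subsheaf spanned by $\pi^*\alpha$ in the sheaf $\Omega^{[1]}_X(\log\Delta)$ of reflexive logarithmic forms has class $\pi^*A$.

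On a projective lc pair, a $\bQ$-Cartier reflexive rank one subsheaf of $\Omega_X^{[1]}(\log\Delta)$ has Iitaka dimension at most $1$ (Bogomolov--Sommese vanishing, \cite{GKKP}, Theorem 7.2). This gives a).

Let $\tilde X\to X$ be a log resolution which is an isomorphism over $U$, and let $\tilde\Delta$ be the reduced preimage of $\Delta$. Then $K_{\tilde X}+\tilde\Delta$ is big. By the theorem of F.~Campana and M.~P\u aun (\cite{CP}; see also \cite{Sc}, Theorem 4), when $K_{\tilde X}+\tilde\Delta$ is pseudo-effective, so is the first Chern class of every quotient of $\Omega_{\tilde X}(\log\tilde\Delta)$. Take the quotient by the saturated subsheaf spanned by the pull-back of $\alpha$. Its class pushes forward to $\pi^*(P-A)$ on $X$, which gives b).
\end{proof}

\section{Canonically polarized case}

\begin{theorem}
Let $V$ be a smooth projective surface and $D\ne0$ a reduced normal crossing divisor such that $K_V+D$ is ample. Then $S=V-D$ satisfies
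$$\#\Aut(S)\le252\,e(S).$$
If $D$ has a singular point, then $\#\Aut(S)\le72\,e(S)$.
\end{theorem}

Call a stable $G$-pair \emph{minimal} if either $K_6$ is nef, or $Y$ has Picard number $1$ and $-K_6$ is ample.

\begin{lemma}
For every stable $G$-pair $(X_0,\Delta_0)$ there are a minimal stable $G$-pair $(X,\Delta)$ and an equivariant birational morphism $X_0\to X$ which maps $\Delta_0$ onto $\Delta$, contracts no component of $\Delta_0$, and is an isomorphism over $X-\Delta$.
\end{lemma}

\begin{proof}
Let $(X,\Delta)$ be a stable $G$-pair which is not minimal. It suffices to find a morphism with the stated properties onto a stable $G$-pair whose quotient has smaller Picard number. The pair $(Y,R+\frac56B)$ is klt. It has a $K_6$-negative extremal contraction $\psi:Y\to Y'$, and $Y'$ is not a point.

Suppose that $Y'$ is a curve. A general fiber $F\cong\bP^1$ meets the support of $R+B$ transversally. So the positive number $P\cdot F=-2+B\cdot F+R\cdot F$ has the form considered in Lemma 1, with $l=B\cdot F$. Hence $K_6\cdot F=P\cdot F-\frac16B\cdot F\ge0$, a contradiction.

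Thus $\psi$ contracts an irreducible curve $C$ with $C^2<0$ and $K_6\cdot C<0$. Since $P$ is ample, $B\cdot C>0$. Distinct components of $B$ meet only at nodes, with local intersection number $1/\#\Gamma_y\le1$. If $C=B_i$, then \eqref{adj} and Lemma 1 would give
$$K_6\cdot C=d_i-\tfrac16B_i^2-\tfrac16B_i\cdot(B-B_i)>d_i-\tfrac16k_i\ge0 .$$
So $C$ meets $B$ but is not contained in it.

Put $R'=\psi_*R$ and $B'=\psi_*B$. We claim that $(Y',R'+B')$ is lc. The surface $Y'$ is $\bQ$-factorial and $(Y',R'+\frac56B')$ is klt. In particular $(Y',R')$ is an orbifold. In a chart of it, $B'$ pulls back to a reduced curve with log canonical threshold greater than $5/6$. Such a curve has multiplicity at most $2$, since $3\cdot\frac56>2$. A double point $u^2=v^r$ has threshold $\frac12+\frac1r$, which exceeds $5/6$ only for $r=2$. So the curve has normal crossings, and the claim follows.

We have $\psi^*\psi_*P=P+cC$ with $c>0$, so $\psi_*P=K_{Y'}+R'+B'$ is ample by Nakai's criterion. Let $X'$ be the normalization of $Y'$ in $\bC(X)$, and $\Delta'$ the reduced preimage of $B'$. Then $K_{X'}+\Delta'$ is the pull-back of $\psi_*P$. Hence it is ample and $(X',\Delta')$ is lc. Since $\psi(C)\in B'$, the induced morphism $X\to X'$ identifies $X'-\Delta'$ with the smooth surface $U-\pi^{-1}(C)$. This morphism has the required properties.
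\end{proof}

\begin{lemma}
Let $(X,\Delta)$ be a stable $G$-pair, $V$ a smooth projective surface, and $\varphi:V\to X$ a birational morphism which is an isomorphism over $U$. Let $D\subset V$ be a curve with $\varphi(D)=\Delta$, no connected component of which is contracted. Then $U\subset V-D$ and
$$e(U)\le e(V-D).$$
If equality holds and $U\ne V-D$, then there is a point $x$ at which $\Delta$ has two branches, whose strict transforms meet different connected components of $\varphi^{-1}(x)\cap D$.
\end{lemma}

\begin{proof}
The complement of $U$ in $V-D$ is the disjoint union of the sets $F-D$, where $F=\varphi^{-1}(x)$, $x\in\Delta$, runs over the one-dimensional fibers. The point $x$ is at worst a quotient singularity, so $F$ is a tree of smooth rational curves. Suppose that $F$ has $r$ components, that $s$ of them are not in $D$, and that $F\cap D$ has $c$ connected components. Each of the latter is a point or a subtree. Hence
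$$e(F-D)=(1+r)-(c+r-s)=1+s-c.$$
Every connected component of $F\cap D$ meets the strict transform of $\Delta$, for otherwise it would be a contracted connected component of $D$. Since $\Delta$ has at most two branches at $x$, we get $c\le2$. If $F-D$ is nonempty, then $s\ge1$. Therefore $e(F-D)\ge0$, with equality only when $c=2$.
\end{proof}

\begin{lemma}
For a minimal stable $G$-pair we have $e(\cY_6)\ge0$. If $e(\cY_6)=0$, then $K_6$ is nef and $K_6^2=0$.
\end{lemma}

\begin{proof}
If $K_6$ is nef, apply (A). It remains to show that $e(\cY_6)>0$ when $Y$ has Picard number $1$ and $-K_6$ is ample.

Suppose that $e(\cY_6)\le0$. By (B) there is an invertible subsheaf $\cA\subset\Omega_{\cY_6}$ such that $2A-K_6$ is ample and $A\cdot(A-K_6)\ge0$. The class $2(A-K_6)=(2A-K_6)-K_6$ is ample. So $A$ is ample or numerically trivial, and Lemma 2a) leaves only $A\equiv0$.

By Kawamata--Viehweg vanishing, $H^1(Y,\mathcal O_Y)=0$. A power of $\cA$ descends to $Y$, so $\cA$ is torsion. It becomes trivial on a connected finite \'etale orbifold cover of $\cY_6$, which therefore carries a nonzero holomorphic $1$-form. But this cover also has ample anticanonical class, so its $H^1(\mathcal O)$ vanishes. This contradicts Hodge symmetry for projective orbifolds.
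\end{proof}

\begin{proof}[Proof of Theorem 1]
The finite group $G=\Aut(S)$ acts on the log canonical ring of $S$, and hence on $V$. Thus $(V,D)$ is a stable $G$-pair. Let $(X,\Delta)$ be the minimal pair given by Lemma 3. By Lemma 4, $\eps\le e(S)/\#G$.

For any minimal pair, \eqref{euler}, \eqref{qk} and Lemma 5 give
\begin{equation}\label{main}
\eps=e(\cY_6)+\frac d6-\frac q{36}\ \ge\ \sum_i\Bigl(\frac{d_i}6-\frac{k_i}{72}\Bigr)\ \ge\ \frac k{72},
\end{equation}
where the last step uses $d_i\ge k_i/6$. So $\eps\ge1/72$ if $k\ge1$, and $\eps\ge d/6\ge1/252$ if $k=0$. If $D$ is singular, then $\Delta$ has a point with two branches, because no component of $D$ is contracted. In that case $k\ge1$.
\end{proof}

\begin{remark}
The constant $252$ is attained by the product of a projective and an affine curve, each of which is extremal in \eqref{hurwitz}. So the assumption that $S$ is affine cannot be dropped from Theorem 2.
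\end{remark}

\section{Automorphisms of affine surfaces of general (hyperbolic) type}

\begin{theorem}
Every smooth affine surface $S$ of general type satisfies
$$\#\Aut(S)\le72\,e(S).$$
\end{theorem}

In view of \eqref{main}, the remaining difficulty is a boundary without nodes.

\begin{lemma}
Suppose that for a minimal stable $G$-pair the curve $B$ is irreducible and ample, and $k=0$. Then $\eps>1/72$.
\end{lemma}

\begin{proof}
Assume that $\eps\le1/72$ and put $b=B^2>0$. By \eqref{main}, $d\le1/12$. Lemma 1c) shows that $\#\Gamma_y\le12$ for all $y\in B$. It also shows that either $d\ge1/24$, or $d=1/42$ and the nontrivial groups along $B$ have orders $2,3,7$. In the latter case $42B$ is Cartier, so $b\ge1/42$. In both cases $2d+b\ge1/14$.

We work on $\cY_1$, where $K_1=P-B$ and $e(\cY_1)=\eps-d$. Since $4\eps\le1/18$,
\begin{equation}\label{delta}
\delta:=K_1^2-4e(\cY_1)=P^2+2d+b-4\eps>\max\Bigl(0,\ b-\frac1{18}\Bigr).
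\end{equation}
Apply (B) with $H=B$. We obtain a saturated invertible subsheaf $\cA\subset\Omega_{\cY_1}$ such that $L=2A-K_1$ satisfies
\begin{equation}\label{unstable}
L\cdot B>0,\qquad L^2=K_1^2-4A\cdot(K_1-A)\ge\delta .
\end{equation}

The orbifold curve $\cB$ is smooth. In the exact sequence
$$0\to\mathcal O(-\cB)|_{\cB}\to\Omega_{\cY_1}|_{\cB}\to\Omega_{\cB}\to0$$
the outer terms have degrees $-b$ and $d$. The map $\cA|_{\cB}\to\Omega_{\cY_1}|_{\cB}$ is nonzero because $\cA$ is saturated. If its image lay in the first term, we would have $A\cdot B\le-b$ and $L\cdot B\le-b-d<0$. Hence $\cA|_{\cB}\to\Omega_{\cB}$ is nonzero. Let $t$ be the degree of its zero divisor, so that
$$A\cdot B=d-t,\qquad L\cdot B=b+d-2t .$$
A zero over $y$ contributes at least $1/\#\Gamma_y$ to $t$. Thus $t=0$ or $t\ge1/12$.

Suppose that $t\ge1/12$. Then $0<L\cdot B\le b-1/12$. By \eqref{unstable} and the Hodge index theorem,
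$$\delta\le L^2\le\frac{(L\cdot B)^2}{b}<L\cdot B\le b-\frac1{12}.$$
This contradicts \eqref{delta}.

So $t=0$, that is, $(P-A)\cdot B=0$. In a chart with $\cB=\{u=0\}$, a generator of $\cA$ has the form $f\,du+h\,dv$, where $h$ is not divisible by $u$. Hence $\cA$ is saturated also in $\Omega_{\cY_1}(\log\cB)$, and $P-A$ is pseudo-effective by Lemma 2b). A pseudo-effective class orthogonal to the ample class $B$ is numerically trivial. Therefore $A\equiv P$ is ample, contrary to Lemma 2a).
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $G=\Aut(S)$. Choose a $G$-equivariant smooth projective completion $V$ of $S$ with normal crossing boundary $D$. Since $S$ is affine, $D$ is connected and meets every curve in $V$.

Let $\varphi_0:V\to X_0$ be the equivariant birational morphism onto the log canonical model of $(V,D)$, and put $\Delta_0=\varphi_{0*}D$. The set $\varphi_0(D)$ is not a point, since otherwise a general hyperplane section of $X_0$ would give a complete curve in $S$. Being connected, it coincides with $\Delta_0$. Every contracted curve meets $D$, and so it is mapped into $\Delta_0$. Thus $\varphi_0$ is an isomorphism over $X_0-\Delta_0$, and $(X_0,\Delta_0)$ is a stable $G$-pair.

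Composing $\varphi_0$ with the morphism of Lemma 3, we obtain an equivariant morphism $\varphi:V\to X$ onto a minimal pair $(X,\Delta)$. Lemma 4 applies to it and gives
\begin{equation}\label{compare}
U\subset S,\qquad \eps\le e(S)/\#G .
\end{equation}
If $k\ge1$, then $\eps\ge1/72$ by \eqref{main}.

Let $k=0$. The curve $B$ is connected and has no nodes, so it is irreducible. It meets every other curve in $Y$, because $Y-B$ is open in the affine surface $S/G$. A nonconstant regular function on $S/G$ gives a linear equivalence $mB\sim Z$, where $m>0$ and $Z\ne0$ is effective and does not contain $B$. Hence $B^2>0$, and $B$ is ample by Nakai's criterion. Lemma 6 now gives $\eps>1/72$.
\end{proof}

We turn to the case of equality. Recall that $\Lambda=(M\times M)\rtimes\bZ/2$ with $M=PSL_2(\bZ)$.

\begin{theorem}
Equality holds in Theorem 2 if and only if $S\cong\bH^2/N$ for a torsion-free normal subgroup $N$ of finite index in $\Lambda$.
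\end{theorem}

\begin{proof}[Proof of Theorem 3]
Let $N$ be such a subgroup. Then $N\subset M\times M$. Indeed, let $g\in M$ have order $2$. The commutator of $(g,1)$ with an element exchanging the factors has the form $(g,g')$ with $g'$ conjugate to $g$, and so it has order $2$.

Write $N\cap(M\times1)=N_0\times1$ and $C=\bH/N_0$. This is a hyperbolic affine curve with $e(C)=-[M:N_0]/6$. The surface $\bH^2/N$ is the quotient of $C\times C$ by the free action of the finite group $N/(N_0\times N_0)$. So it is smooth, affine and of general type, and its Euler characteristic is $[\Lambda:N]/72$. The group $\Lambda/N$ acts on it faithfully, and hence equality holds in Theorem 2.

Conversely, let $\#G=72\,e(S)$. We keep the notation of the proof of Theorem 2.

\smallskip
\emph{Step 1. The orbifold $\cY_6$ is flat.}
By \eqref{compare}, $\eps\le1/72$. We have seen that this excludes $k=0$. So equality holds throughout \eqref{main} and \eqref{compare}:
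$$e(U)=e(S),\qquad \eps=\tfrac1{72},\qquad k=1,\qquad d=\tfrac16,\qquad q=\tfrac12,\qquad e(\cY_6)=0 .$$
The component with $k_i=1$ already has $d_i\ge1/6$, so $B$ is irreducible. There is one node $y_0$. Its group has order $2$ and exchanges the branches, so in suitable coordinates it is generated by $(u,v)\mapsto(v,u)$. In particular $Y$ is smooth at $y_0$. By Lemma 1b), the other nontrivial groups along $B$ have orders $2$ and $3$. Thus $6B$ is Cartier and $b=B^2\in\frac16\bZ$.

By Lemma 5, $K_6$ is nef and $K_6^2=0$. From $K_6\cdot B=(1-b)/6$ we get $b\le1$. The class $K_7=K_6+\frac1{42}B=\frac67K_6+\frac17P$ is ample, and
$$K_7^2=\frac{14-13b}{1764},\qquad e(\cY_7)=\frac1{72}-\frac1{42}+\frac1{98}=\frac1{3528}.$$
Hence (A) gives $b\ge25/26$, and so $b=1$. Now $K_6\cdot B=K_6^2=0$ and $B^2>0$. By the Hodge index theorem, $K_6\equiv0$. By (C), $\cY_6=\bC^2/W$, where $W$ is a group of affine transformations whose translations form a lattice $T$ of finite index in $W$.

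\smallskip
\emph{Step 2. Identification of $U$.}
Place the origin over $y_0$. In suitable linear coordinates its stabilizer is $W_0=(\mu_6\times\mu_6)\rtimes\bZ/2$, where $\mu_6$ is generated by $\zeta=\exp(2\pi i/6)$. If $(z,w)\in T$, then $((1-\zeta)z,0)\in T$. As $1-\zeta=\zeta^{-1}$, we get $(z,0)\in T$. So $T=T_1\oplus T_1$ for a lattice $T_1\subset\bC$ stable under $\zeta$. After rescaling, $T_1=\bZ[\zeta]$.

The finite group of linear parts of $W$ preserves a positive definite Hermitian form. Since $W_0$ is irreducible, this form is proportional to the standard one. The linear parts therefore permute the twelve shortest vectors $(\zeta^m,0)$, $(0,\zeta^m)$ of $T$, and so they belong to $W_0$. Thus $W=T\rtimes W_0$.

It follows that $\cY_6$ is the orbifold symmetric square of $\bC/(\bZ[\zeta]\rtimes\mu_6)$. The latter is $\bP^1$ with three points of orders $2,3,6$, which we place at $1728,0,\infty$. The only curve of multiplicity $6$ in $\cY_6$ consists of the pairs containing $\infty$, so this curve is $B$. The function $j$ identifies the orbifold $\bH/M$ with the affine line with points of orders $2,3$ at $1728,0$. Hence $\cY_6-\cB$ is the orbifold $\bH^2/\Lambda$.

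The smooth surface $U$ is a finite Galois orbifold cover of $\cY_6-\cB$. So $U=\bH^2/N$ for a normal subgroup $N$ of finite index which acts freely. Every element of finite order in $\Lambda$ has a fixed point in $\bH^2$, so $N$ is torsion-free.

\smallskip
\emph{Step 3. $S=U$.}
Since $N\subset M\times M$, the map $X\to Y=\operatorname{Sym}^2\bP^1$ factors through $\bP^1\times\bP^1$. The preimage of $B$ there has two components. Hence $\Delta$ is reducible.

Suppose that $S\ne U$. Since $e(S)=e(U)$, Lemma 4 gives a point $x\in\Delta$ with two branches whose strict transforms meet different connected components of $\varphi^{-1}(x)\cap D$. All points where $\Delta$ has two branches lie over $y_0$, so they form one $G$-orbit. As $\varphi$ is equivariant, the branches are separated in this way at every such point. Consequently the strict transforms of different components of $\Delta$ lie in different connected components of $D$. This is impossible, because $D$ is connected. Therefore $S=U=\bH^2/N$.
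\end{proof}

\begin{remark}
No bound of the form $c\,|e|$ exists for affine varieties of general type in dimension at least $3$. Let $C=\bP^1-\{0,1,\infty\}$ and
$$Z=\{(x,s,t)\in\bC^3:\ x\ne1,\ \ 2+xs\ne0,1,\ \ 2+xt\ne0,1\}.$$
This affine threefold is obtained by blowing up $(0,2,2)\in(\bP^1)^3$ and removing the strict transform of the boundary of $C^3$. Its log canonical class is the pull-back of that of $C^3$ plus the exceptional divisor, so it is big. But $Z$ is the disjoint union of $C^3$ and an affine plane, and so $e(Z)=0$. Products with copies of $C$ give examples in all higher dimensions.
\end{remark}

\section*{Appendix: Complements of line arrangements}

Let $S$ be the complement of $n$ lines in $\bP^2$, and let $m_p$ be the number of lines through an intersection point $p$. Then $e(S)=3-2n+\sum_p(m_p-1)$ and $\sum_p(m_p-1)\le\binom n2$. If $S$ is of general type, Theorem 2 gives
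$$\#\Aut(S)\le72\Bigl(3-2n+\sum_p(m_p-1)\Bigr)\le36(n-2)(n-3).$$
This bound includes the nonlinear automorphisms and requires no computation of characteristic varieties.

\begin{example}
For $m\ge2$ let $M(m)\subset M$ be the principal congruence subgroup, and $C_m=\bH/M(m)$. Theorem 3, with $N=M(m)\times M(m)$, shows that $C_m\times C_m$ is extremal. For $m=2,3,4,5$ the curve $C_m$ is $\bP^1$ with $3,4,6,12$ punctures, so its square is the complement of a line arrangement:
$$\begin{array}{c|cccc}
m&2&3&4&5\\ \hline
\text{number of lines}&5&7&11&23\\
e(S)&1&4&16&100\\
\#\Aut(S)&72&288&1152&7200
\end{array}$$
Thus the constant $72$ cannot be lowered for arrangements either.
\end{example}

\begin{example}
The complement of the Ceva arrangement of six lines has $e(S)=2$ and $n_2(S)=5$, and the other $n_i(S)$ vanish. So \eqref{bl} gives $2520$, while Theorem 2 gives $144$. This surface is the moduli space of five ordered points on $\bP^1$, and the symmetric group of order $120$ acts on it faithfully. As $144<2\cdot120$, there are no other automorphisms. This agrees with \cite{BL}, Example 1, where $120$ is obtained from a finer estimate involving the automorphisms of the base and fiber of a chosen fibration. For a particular surface that estimate can thus be better than the universal one.
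\end{example}

\begin{thebibliography}{99}

\bibitem{Ii} S. Iitaka, \emph{On logarithmic Kodaira dimension of algebraic varieties}, Complex Analysis and Algebraic Geometry, Iwanami, Tokyo, 1977.

\bibitem{Xi} G. Xiao, \emph{Bound of automorphisms of surfaces of general type}, I, Ann. of Math. 139 (1994), 51--77; II, J. Algebraic Geom. 4 (1995), 701--793.

\bibitem{BL} T. Bandman, A. Libgober, \emph{Counting rational maps onto surfaces and fundamental groups}, arXiv:math/0405018.

\bibitem{Ko} J. Koll\'ar, \emph{Log surfaces of general type; some remarks}, Contemp. Math. 162 (1994), 261--275.

\bibitem{Me} G. Megyesi, \emph{Generalisation of the Bogomolov--Miyaoka--Yau inequality to singular surfaces}, Proc. London Math. Soc. 78 (1999), 241--282.

\bibitem{La} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.

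\bibitem{LSh} J. Liu, V. V. Shokurov, \emph{Optimal bounds on surfaces}, preprint, 2023.

\bibitem{LS} J. Liu, W. Shao, \emph{The minimal volume of normal stable surface pairs with reduced boundary containing a zero-dimensional non-klt center}, arXiv:2609.27259.

\bibitem{Mi} Y. Miyaoka, \emph{The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem}, Publ. RIMS 44 (2008), 403--417.

\bibitem{Pa} K. Palka, \emph{Cuspidal curves, minimal models and Zaidenberg's finiteness conjecture}, J. Reine Angew. Math. 747 (2019), 147--174.

\bibitem{KMc} S. Keel, J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999), no. 669.

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Fu} O. Fujino, \emph{Minimal model theory for log surfaces}, Publ. RIMS 48 (2012), 339--371.

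\bibitem{CGG} B. Claudon, P. Graf, H. Guenancia, \emph{Equality in the Miyaoka--Yau inequality and uniformization of non-positively curved klt pairs}, arXiv:2305.04074.

\bibitem{JK} Y. Jiang, P. Kundu, H. M. Sun, \emph{On the Bogomolov--Gieseker inequality for tame Deligne--Mumford surfaces}, arXiv:2104.10614.

\bibitem{GKKP} D. Greb, S. Kebekus, S. Kov\'acs, T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011), 87--169.

\bibitem{CP} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem{Sc} C. Schnell, \emph{On a theorem of Campana and P\u aun}, arXiv:1704.03034.

\end{thebibliography}

\end{document}
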